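\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Large Triangles and Simplices in Sets with Large Beer-Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two conjectures of Balko, Jel\'inek, Valtr and Walczak about the \emph{Beer-index} $b(S)$, the probability that the segment between two random points of a set $S$ stays in $S$.
The first concerns planar sets that contain a triangle whenever they contain its boundary.
We show that every such set has a convex subset of area $\Omega(b(S)\,|S|)$.
This was known for sets with simply connected components.

The second concerns arbitrary sets $S\subset\R^d$.
We show that if $k+1$ random points span a simplex in $S$ with probability at least $\varepsilon$, then $S$ contains the $k$-skeleton of a $d$-simplex of volume at least $(\varepsilon/2)^{\alpha}|S|$, where $\alpha$ depends only on $k$ and $d$.
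The dependence cannot be made linear: for $k=1$, the exponent must be at least $\lceil d/2\rceil$.
\end{abstract}

\section{Introduction}

This paper is about what must be present in a set $S\subset\R^d$ whose points often see each other.
We write $|\cdot|$ for Lebesgue measure and assume that $0<|S|<\infty$.
For $1\le k\le d$, let $b_k(S)$ be the probability that the convex hull of $k+1$ independent uniform points of $S$ is contained in $S$.
Whenever we write $b_k(S)$, we assume that this event is measurable.
The objects we look for are:
\begin{itemize}
\item a large convex subset of $S$, and
\item a large $d$-simplex whose \emph{$k$-skeleton}, i.e., the union of its $k$-dimensional faces, lies in $S$.
\end{itemize}
The bounds we obtain are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Set of measure $1$ & Object & Largest measure & Reference\\
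\hline
Triangle-connected, in $\R^2$ & Convex subset & $\Omega(b_1)$ & Section~\ref{sec:plane}\\
Arbitrary, in $\R^d$ & Simplex with $k$-skeleton in $S$ & $\ge(b_k/2)^{\alpha(k,d)}$ & Section~\ref{sec:skel}\\
Examples in $\R^d$, $d\ge3$ & Simplex with $1$-skeleton in $S$ & $\le b_1^{\lceil d/2\rceil-o(1)}$ & Section~\ref{sec:lower}\\
\hline
\end{tabular}
\caption{The bounds proved in this paper, where $b_k=b_k(S)$.}
\label{tab}
\end{table}

\paragraph{Beer-index.}
The number $b(S)=b_1(S)$ was introduced as a measure of convexity by Beer~\cite{beer} and later by Stern~\cite{stern}.
Rote~\cite{rote} showed that it can be computed in polynomial time for polygons.
Abrahamsen and Fredslund-Hansen~\cite{af} gave a quadratic-time algorithm.
They charge each visible pair to the maximal segment, or \emph{chord}, that contains it, and they integrate over the chord before integrating over its position and direction.
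A chord then contributes in proportion to the cube of its length, as in a classical formula of Crofton~\cite{santalo}.

We use this decomposition to prove inequalities.
It allows us to discard a small part of every chord, chosen by a one-dimensional argument on that chord alone, and still keep most of the visible pairs.
For $b_k$, we change coordinates in a similar way, with a $k$-simplex in the role of the chord.

\paragraph{Large convex subsets.}
The \emph{convexity ratio} $c(S)$ is the supremum of $|K|/|S|$ over convex sets $K\subset S$.
While analyzing an algorithm for approximating it, Cabello, Cibulka, Kyn\v cl, Saumell and Valtr~\cite{cabello} proved $b(P)\le12\,c(P)(1+\log_2(1/c(P)))$ for simple polygons $P$, and they conjectured a linear bound.
Balko, Jel\'inek, Valtr and Walczak~\cite{bjvw} confirmed this.
They proved $b(S)\le180\,c(S)$ for all planar sets whose polygonally connected components are simply connected.
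See Nakano~\cite{nakano} for a recent application.

Some hypothesis is needed, since $[0,1]^2\setminus\mathbb Q^2$ has Beer-index $1$ and convexity ratio $0$~\cite{bjvw}.
Call $S\subset\R^2$ \emph{triangle-connected} if every triangle whose boundary lies in $S$ is contained in $S$.
Such a set can have many holes; a grid of sufficiently narrow streets is an example.
In the final section of their paper, Balko et al.\ conjectured that this property, which they call simple $\triangle$-connectedness, is enough for a linear bound.
Their proof cuts the set along diagonals into a tree of pieces, which cannot be done when there are holes.
We prove the conjecture by a different method, although with a far larger constant than $180$.

\begin{theorem}\label{thm:plane}
There is an absolute constant $C$ such that $b(S)\le C\cdot c(S)$ for every triangle-connected set $S\subset\R^2$.
\end{theorem}

\paragraph{Skeletons of large simplices.}
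Balko et al.\ also proved that $b_d(S)=O(c(S))$ for all $S\subset\R^d$.
For $k<d$, a large value of $b_k(S)$ does not force any convex subset of positive measure.
They conjectured that it does force a skeleton: for all $1\le k\le d$ and $\varepsilon>0$, there should be $\delta>0$ such that every set with $b_k(S)\ge\varepsilon$ contains the $k$-skeleton of a simplex of volume at least $\delta|S|$.
Their results give this for $k=d$, and for $k=1$, $d=2$ when the components are simply connected.
We know of no published progress on either conjecture.
We prove this one for all $k$ and $d$, with $\delta$ polynomial in $\varepsilon$.

\begin{theorem}\label{thm:skel}
For all $1\le k\le d$, there is a constant $\alpha=\alpha(k,d)$ such that every set $S\subset\R^d$ with $b_k(S)\ge\varepsilon>0$ contains the $k$-skeleton of a $d$-simplex of volume at least $(\varepsilon/2)^\alpha|S|$.
\end{theorem}

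In the cases settled in~\cite{bjvw}, $\delta$ is linear in $\varepsilon$.
This does not persist, and the exponent must grow with the dimension.

\begin{theorem}\label{thm:lower}
Fix $d\ge3$.
For every sufficiently small $\eta>0$, there is a set $S\subset\R^d$ with $|S|=1$ and $b(S)=\Omega(\eta)$ such that every $d$-simplex with all edges in $S$ has volume $O\big((\eta\log(1/\eta))^{\lceil d/2\rceil}\big)$.
\end{theorem}

\section{Triangle-connected sets}\label{sec:plane}

Let $S$ be triangle-connected and let $\tau>c(S)$.
We scale $S$ so that $\tau|S|=1/2$.
Then
\begin{equation}\label{eq:tri}
\text{every triangle with boundary in $S$ is contained in $S$ and has area less than $1/2$.}
\end{equation}
We show that the visible pairs have measure $O(|S|)$.
This gives $b(S)=O(1/|S|)=O(\tau)$, and the theorem follows by letting $\tau$ tend to $c(S)$.

There is a compact set $S_0\subset S$ whose visible pairs have at least half the measure of those of $S$; see Appendix~\ref{app:meas}, which also treats measurability.
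We count segments in $S_0$, but we fill triangles in $S$.
The plan is to delete a small part of each chord in two rounds and then show that every point is the midpoint of only $O(1)$ measure of the remaining segments.
We use the constants
\[
\Gamma=2\cdot10^5,\qquad H=11\Gamma,\qquad \kappa=2(100\Gamma)^2+4,\qquad \lambda=10^4 .
\]

\paragraph{Contribution of one chord.}
Let $F$ be the set of pairs $(p,u)\in\R^2\times\R^2$ with $p+[-1,1]u\subset S_0$.
The visible pairs of $S_0$ are the pairs $(p-u,p+u)$ with $(p,u)\in F$, so they have measure $4|F|$.
A \emph{chord} is a maximal segment of positive length in $S_0$.
A \emph{flag} is a pair $(p,\gamma)$, where $\gamma$ is a chord and $p\in\gamma$.
Each $(p,u)\in F$ with $u\ne0$ has a flag, given by the chord through $p$ parallel to $u$.

Write $u=\rho(\cos\varphi,\sin\varphi)$ with $\varphi\in[0,\pi)$ and $\rho\in\R$.
Describe $p$ by the offset $t$ of the line through $p$ with direction $\varphi$ and by its position on that line.
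The Jacobian is $|\rho|$.
If $a(p,\gamma)$ is the distance from $p$ to the nearer end of $\gamma$, then integrating over $\rho$ gives
\begin{equation}\label{eq:chord}
|F|=\int_0^\pi\int_\R\ \sum_{\gamma}\ \int_\gamma a(p,\gamma)^2\diff p\diff t\diff\varphi ,
\end{equation}
where the sum is over the chords on the line $(\varphi,t)$.
A chord of length $\ell$ contributes $\ell^3/12$.
Deleting a set of its flags of length at most $\ell/25$ costs at most $\ell^3/100$.
Hence, if we do so on every chord, more than half of $F$ remains.

When we consider a fixed chord, we place it on the $x$-axis by a rigid motion.
A segment parallel to $(s,1)$ is then said to have \emph{tilt} $s$.

\paragraph{Tripods.}
A \emph{tripod} consists of points $p_1,p_2,p_3$ and vectors $e_1,e_2,e_3$ such that
\begin{enumerate}
\item $e_1+e_2+e_3=0$ and $|\det(e_1,e_2)|=1$,
\item each \emph{leg} $p_i+[-\Gamma,\Gamma]e_i$ lies in $S_0$, and
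\item $|\det(p_i-p_j,e_m)|\le15$ for all $i,j,m$.
\end{enumerate}
Informally, these are three long segments in well separated directions with nearby midpoints.
The definition is invariant under area-preserving affine maps.
The flags of the tripod are those of the three pairs $(p_i,e_i)$.

In the first round, we delete from every tripod the flag of each leg of maximum Euclidean length.
On each chord of length $\ell$, we also delete the flags within distance $\ell/100$ of an end.
The remaining flags are called \emph{regular}.
By construction,
\begin{equation}\label{eq:notripod}
\text{no tripod has three regular flags.}
\end{equation}

\paragraph{Cost of the first round.}
Fix a chord $\gamma$ of length $\ell$.
Consider a tripod whose first leg is longest and lies on $\gamma$.
We call $p=p_1$ its \emph{position} and $W=\|e_1\|$ its \emph{width}.
The vectors $e_2,e_3$ have $y$-coordinates $\pm1/W$ and length at most $W$.
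Their tilts therefore lie in $[-W^2,W^2]$, and they differ by exactly $W^2$ since $|\det(e_2,e_3)|=1$.
By condition~3, the second and third legs meet $\gamma$ within distance $15W$ of $p$, and their midpoints have heights in $[-15/W,15/W]$.
In particular, both legs reach all heights in $[-\Gamma/(2W),\Gamma/(2W)]$.

Take another such tripod, with position $p'$ and width $W'\le2W$.
We claim that
\begin{equation}\label{eq:repel}
\|p-p'\|\le 3\Gamma W/40\quad\Longrightarrow\quad\|p-p'\|\le48W .
\end{equation}
The second leg of the new tripod has tilt in $[-4W^2,4W^2]$ and reaches all heights in $[-\Gamma/(4W),\Gamma/(4W)]$.
The tilt of the second or third leg of the old tripod differs from that tilt by some $D\in[W^2/2,5W^2]$.
Let $r$ be the distance between the points where these two legs meet $\gamma$.
It differs from $\|p-p'\|$ by at most $45W$, so $r\le\Gamma W/8$.
The lines of the two legs meet at distance $r/D\le\Gamma/(4W)$ from the axis, so the legs themselves meet.
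Together with $\gamma$ they bound a triangle of area $r^2/(2D)$.
By~\eqref{eq:tri}, we have $r\le\sqrt D\le3W$, which proves~\eqref{eq:repel}.

Assign to each of these tripods the interval of $\gamma$ with center $p$ and radius $\Gamma W/40$.
The Vitali covering lemma~\cite[Section~1.5]{eg} gives a countable subfamily of disjoint intervals such that every interval meets a selected one of at least half its radius.
The selected widths sum to at most $20\ell/\Gamma$.
By~\eqref{eq:repel}, every position is within $48W$ of a selected position of width $W$.
The positions thus form a set of length at most $1920\ell/\Gamma<\ell/100$.
Including the ends, the first round deletes length at most $3\ell/100$ from $\gamma$.

\paragraph{Crossings.}
A \emph{crossing} of $\gamma$ is a triple $(z,s,h)$ such that $z\in\gamma$, $h\ge H/\ell$, and the pair $(z,h\cdot(s,1))$ is in $F$ and has a regular flag.
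We first show that the crossings have few essentially different tilts.

Suppose that three crossings have tilts $s_1<s_2<s_3$ with consecutive differences at least $\ell^2$.
Put $e_i=y_i\cdot(s_i,1)$, where
\[
(y_1,y_2,y_3)=\frac{(s_3-s_2,\ s_1-s_3,\ s_2-s_1)}{\sqrt{(s_2-s_1)(s_3-s_2)(s_3-s_1)}} .
\]
Then condition~1 holds, and
\[
y_i^2\le y_2^2=\frac1{s_2-s_1}+\frac1{s_3-s_2}\le\frac2{\ell^2}.
\]
With the three points on $\gamma$ as midpoints, conditions~2 and~3 follow, which contradicts~\eqref{eq:notripod}.
Hence the tilts are bounded, and each is within $\ell^2$ of their infimum or supremum.

We divide $\R$ into consecutive half-open intervals of length $(\ell/(100\Gamma))^2$, starting from $0$.
Two crossings are in the same \emph{class} if their tilts are in the same interval.
There are then at most $\kappa$ nonempty classes.

\paragraph{The second round.}
For a nonempty class $J$ and a point $z\in\gamma$, define
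\[
g_J(z)=\inf\{\|z-z'\|+H/h' : (z',s',h')\in J\}.
\]
This function is positive and $1$-Lipschitz.
It is small exactly when a tall crossing from $J$ passes close to $z$.
To count the scales at which there is a gap among the crossings near a point $p$, we use a variant of the Marcinkiewicz integral~\cite[Chapter~I]{stein},
\[
N(p,\gamma)=\sum_J\int_{\{z\in\gamma\,:\,\|z-p\|\le50g_J(z)\}}\frac{\diff z}{g_J(z)} .
\]
Integrating over $p$ first shows that $\int_\gamma N(p,\gamma)\diff p\le100\kappa\ell$.
In the second round, we delete the flags with $N(p,\gamma)>10^4\kappa$.
They have length at most $\ell/100$ on $\gamma$.
We say that a flag \emph{survives} if it is deleted in neither round.

\paragraph{The view from one point.}
Fix a point $p$, and let $G$ be the set of vectors $u\neq0$ such that $(p,u)\in F$ and its flag survives.
We have deleted length at most $\ell/25$ from each chord.
By~\eqref{eq:chord}, it is therefore enough to prove that $|G|=O(1)$.
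Note that $u\in G$ implies $tu\in G$ for $0<|t|\le1$.

We may assume that $G$ is not contained in a line.
Choose two vectors in $G$ whose determinant is at least half the supremum over all pairs.
We use area-preserving coordinates in which $p$ is the origin and these vectors are $(A,0)$ and $(0,B)$, with $A,B>0$.
Then $G\subset[-2A,2A]\times[-2B,2B]$.

Every $(w,h)\in G$ satisfies $|wh|<4\Gamma^2$.
Otherwise the vectors $(w,0)$, $(0,h)$ and $(-w,-h)$, divided by $\sqrt{|wh|}$, would form a tripod with all midpoints at $p$, contrary to~\eqref{eq:notripod}.
Let $G'$ be the part of $G/(2\Gamma)$ in the open positive quadrant.
Then $G'\subset G$, and
\begin{equation}\label{eq:cross}
w\le A,\qquad h\le B,\qquad wh\le1\qquad\text{for all }(w,h)\in G'.
\end{equation}
We prove $|G'|=O(1)$; the other quadrants are handled by reflecting the axes.
The region~\eqref{eq:cross} has area about $\log(AB)$ when $AB$ is large, so it remains to remove this logarithm.

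\paragraph{Corridors.}
A \emph{vertical $r$-corridor} is a segment in $S$ that goes from height $0$ to height $6/r$ within the strip $1.1r\le x\le1.3r$.
A \emph{horizontal $r$-corridor} is defined by exchanging the coordinates.
Put $n_0=45\cdot10^4\kappa$.
We claim that corridors are missing at only a few scales:
\begin{equation}\label{eq:few}
\parbox{0.85\textwidth}{Among any numbers $r\in[H/B,A/10]$, every two of which differ by a factor of at least $2$, at most $n_0$ have no vertical $r$-corridor.}
\end{equation}
By symmetry, the same then holds for horizontal corridors with $r\in[H/A,B/10]$.

The claim is invariant under the maps $(x,y)\mapsto(tx,y/t)$.
We can therefore assume that the unit on the $x$-axis is the Euclidean one.
Let $\gamma$ be the chord through $p$ on this axis and let $\ell$ be its length.
Our coordinates differ from those used to define the crossings of $\gamma$ by reflections and a shear.
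These preserve distances to the axis and absolute differences of tilts.
Consider $r\in[H/B,A/10]$.
Since $B\ge H/r\ge H/\ell$, the vector $(0,B)$ gives a crossing at $p$, which has tilt $0$ in the present coordinates.
Let $J$ be its class and let $z_r=(1.2r,0)$.
Then $g_J(z_r)\le1.2r+H/B\le2.2r$.

Suppose that $g_J(z_r)<r/20$.
Then $J$ contains a crossing $(z,s,h)$ with $\|z-z_r\|<r/20$ and $h>20H/r$.
Let $W=\sqrt{|s|}$.
By the definition of the classes, $W\le\ell/(100\Gamma)$.
If $W>r/11$, we take
\[
p_1=p_2=p,\quad p_3=z,\qquad e_1=(s,0)/W,\quad e_2=(0,1)/W,\quad e_3=-(s,1)/W .
\]
The first leg lies in $\gamma$, since $p$ is at distance at least $\ell/100$ from the ends.
The other two lie in $S_0$, since $\Gamma/W<H/r\le\min\{B,h\}$.
Condition~3 holds because $\|z-p\|/W<1.25\cdot11<15$.
This is a tripod with three regular flags, which is impossible.
Hence $|s|\le r^2/121$.
The crossing then moves sideways by less than $r/20$ between heights $0$ and $6/r$, so it contains a vertical $r$-corridor.

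Consequently, if there is no vertical $r$-corridor, then $r/20\le g_J(z_r)\le2.2r$.
Every point $z$ of the axis within $r/40$ of $z_r$ lies on $\gamma$ and satisfies $r/40\le g_J(z)\le2.25r$ and $\|z-p\|\le50g_J(z)$.
This interval contributes at least $1/45$ to $N(p,\gamma)$.
The intervals for the numbers $r$ in~\eqref{eq:few} are disjoint, and $N(p,\gamma)\le10^4\kappa$, so the claim follows.

\paragraph{Surrounding a point outside $S$.}
So far we have only used the area bound in~\eqref{eq:tri}.
We now use that triangles are filled, and we show that two very different vectors in $G'$ force a corridor to be missing.
Let $u=(w,h)$ and $u'=(w',h')$ be vectors in $G'$ with
\begin{equation}\label{eq:sep}
(wh^2)\cdot(w'^2h')\ge\lambda^2 .
\end{equation}
We claim that there is no vertical $r$-corridor for some $r\in[w/2,w'/10]$, or no horizontal $r$-corridor for some $r\in[h'/2,h/10]$.

Assume that all these corridors exist.
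After applying a map $(x,y)\mapsto(tx,y/t)$, both factors in~\eqref{eq:sep} are at least $\lambda$.
By~\eqref{eq:cross}, we then have $h,w'\ge\lambda$ and $w,h'\le1/\lambda$.
Let $K$ be the cone spanned by $u$ and $u'$.

The vertical $(w/2)$-corridor reaches height $12/w>h$, so it crosses the segment from the origin to $u$.
These two segments and the $x$-axis bound a triangle, which is contained in $S$ by~\eqref{eq:tri}.
The triangle contains all points of $K$ with $x\le w/2$.
The horizontal $(h'/2)$-corridor gives a symmetric statement, so
\begin{equation}\label{eq:away}
x>w/2\quad\text{and}\quad y>h'/2\qquad\text{for all }(x,y)\in K\setminus S .
\end{equation}

Define $f(x,y)=xy(x+y)$ and let $\mu$ be the infimum of $f$ on $K\setminus S$.
The triangle with corners $(0,0),(1,2),(2,1)$ lies in $K$ and has area $3/2$, so it contains a point outside $S$.
Hence $\mu\le27/4$, and $\mu>0$ by~\eqref{eq:away}.
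Choose $o=(x_0,y_0)\in K\setminus S$ with $f(o)<1.01\mu<7$.
Then $y_0^2<7/x_0<14/w\le14h^2/\lambda$, and similarly $x_0^2<14w'^2/\lambda$.
Moreover, $2(x_0y_0)^{3/2}\le f(o)$.
We conclude that
\begin{equation}\label{eq:o}
w/2<x_0<w'/10,\qquad h'/2<y_0<h/10,\qquad x_0y_0<3 .
\end{equation}
In particular, there are a vertical $x_0$-corridor and a horizontal $y_0$-corridor.

Change to the coordinates $X=x/x_0$ and $Y=y/y_0$, so that $o=(1,1)$.
The vertical corridor covers all heights $Y\in[0,2]$ within the strip $1.1\le X\le1.3$, and symmetrically for the horizontal one.
They meet at a point $v_0\in[1.1,1.3]^2$.
Put $\theta=x_0/(x_0+y_0)$ and $L(X,Y)=(1+\theta)X+(2-\theta)Y$.
On the vertical corridor, $L\le2.9$ at $Y=0.3$ and $L>3$ at $Y=1$.
The line $L=2.9$ thus meets this corridor at a point $v_1$ with $0.3\le Y<1$.
Likewise, it meets the horizontal corridor at a point $v_2$ with $0.3\le X<1$.

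The segment $v_1v_2$ lies in $[0.3,1.3]^2$.
By~\eqref{eq:o}, its points satisfy $y/x\le\frac{13}3\,y_0/x_0<h/w$ and, in the same way, $x/y<w'/h'$.
So $v_1v_2\subset K$.
On this segment, the inequality of arithmetic and geometric means gives
\[
f=f(o)\cdot XY\big(\theta X+(1-\theta)Y\big)\le f(o)\cdot(2.9/3)^3<\mu .
\]
Therefore $v_1v_2\subset S$.
The segments $v_0v_1$ and $v_0v_2$ lie on corridors, so the entire boundary of the triangle $v_0v_1v_2$ is in $S$.

Both $o$ and $v_2$ are to the left of the vertical corridor, both $o$ and $v_1$ are below the horizontal corridor, and both $o$ and $v_0$ have $L>2.9$.
The triangle thus contains the point $o\notin S$.
This contradicts~\eqref{eq:tri} and proves the claim.

\paragraph{Bounding the area.}
To each $u=(w,h)\in G'$ we assign the interval
\[
I(u)=\big[\log(w^2h/\lambda),\ \log(\lambda/(wh^2))\big],
\]
where logarithms are natural.
With $a=wh\in(0,1]$, it has center $t=\frac12\log(w/h)$ and radius $R(a)=\log\lambda-\frac32\log a$.
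If $I(u)$ lies to the left of $I(u')$, then~\eqref{eq:sep} holds.
By~\eqref{eq:cross}, we then also have $hw'\ge\lambda^2$, $w'>w$ and $h'<h$.

Suppose that vectors $u_i=(w_i,h_i)$, $0\le i\le n+2$, have disjoint intervals, ordered from left to right.
For each $i=1,\ldots,n$, the pair $u_i,u_{i+1}$ gives a missing vertical corridor with $r\in[w_i/2,w_{i+1}/10]$ or a missing horizontal corridor with $r\in[h_{i+1}/2,h_i/10]$.
In the first case, $r\le A/10$ and $Br\ge h_{i-1}w_i/2\ge\lambda^2/2\ge H$.
In the second, $r\le B/10$ and $Ar\ge w_{i+2}h_{i+1}/2\ge H$.
Scales of the same kind that come from different indices differ by a factor of at least $5$.
It follows from~\eqref{eq:few} that $n\le2n_0$.

We now empty $G'$ greedily.
In each step, we pick a remaining vector whose radius is within $1$ of the infimum of the remaining radii, and we remove all vectors whose intervals meet its interval.
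The picked intervals are disjoint, so $G'$ is empty after at most $2n_0+3$ steps.
If the picked interval has center $t_0$, then every vector removed in that step satisfies $|t-t_0|\le2R(a)+1$.
Since $\diff w\diff h=\diff a\diff t$, these vectors lie in a region of area
\[
\int_0^1\big(4R(a)+2\big)\diff a=4\log\lambda+8 .
\]
Hence $|G'|\le(2n_0+3)(4\log\lambda+8)=O(1)$, which completes the proof of Theorem~\ref{thm:plane}.

\section{Skeletons of simplices}\label{sec:skel}

We show that $d+1$ random points have their $k$-skeleton in $S$ with probability polynomial in $\varepsilon$.
Few tuples span a tiny volume, so one of these tuples spans a large simplex.
We add the points one at a time, as in the greedy count of cliques in locally dense graphs; see for instance~\cite{knrs}.
The induction requires a more general setting than that of a single set.

\paragraph{Systems and cliques.}
A \emph{$k$-system} in $\R^d$ consists of a compact set $X$ with $|X|\le1$ and closed sets $F_j\subset X^{j+1}$, $0\le j\le k$, that are \emph{hereditary}: if a tuple is in $F_j$, then so is every $(j+1)$-tuple of points from its convex hull.
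An \emph{$m$-clique} is an $m$-tuple such that, for every $j\le k$, all its subtuples of length $j+1$ are in $F_j$.
Let $q_m\le1$ be the measure of the set of $m$-cliques.

The main step is to prove that for all $k\ge0$ and $d\ge1$, there is $\beta\ge1$ such that every $k$-system in $\R^d$ satisfies
\begin{equation}\label{eq:step}
q_{k+2}\ge(q_{k+1}/2)^\beta .
\end{equation}
We use induction on $k$, for all $d$ at once.
For $k=0$, we have $q_2=q_1^2$.
Now let $k\ge1$ and $q=q_{k+1}>0$.
We call a number \emph{large} if it is at least a power of $q/2$ whose exponent depends only on $k$ and $d$.
Since $q/2\le1/2$, this property is preserved by taking products and by multiplying by positive constants.

\paragraph{Cliques with room around them.}
We write a $(k+1)$-tuple as a matrix $P$ with one point in each row.
For a $(k+1)\times(k+1)$ matrix $M$, the map $P\mapsto MP$ scales measure by $|\det M|^d$.

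Let $\eta=q/(4kd)$, and let $D$ be the matrix that dilates a tuple by the factor $1+\eta$ around its centroid.
Then $\det D=(1+\eta)^k$ and $D^{-1}=(I+\eta E)/(1+\eta)$, where all entries of $E$ are $1/(k+1)$.
By heredity, $D^{-1}F_k\subset F_k$.
The tuples $P\in F_k$ with $DP\notin F_k$ therefore have measure
\[
\big(1-(1+\eta)^{-kd}\big)|F_k|\le kd\eta=q/4 .
\]
The \emph{degree} of $(x_1,\ldots,x_k)$ is the measure of the points $z$ such that $(z,x_1,\ldots,x_k)$ is a clique.
The cliques $(x_0,\ldots,x_k)$ whose last $k$ points have degree less than $q/4$ also have measure at most $q/4$.
Removing both kinds leaves a set $Q$ of $(k+1)$-cliques with $|Q|\ge q/2$.

\paragraph{Changing coordinates.}
Let $\Delta$ be the simplex of probability vectors of length $k+1$, identified affinely with a simplex of volume $1$ in $\R^k$.
An element $M=(m_0,\ldots,m_k)$ of $\Delta^{k+1}$ is a stochastic matrix, and $|\det M|\le1$ is the volume spanned by its rows in $\Delta$.
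The tuple $MP$ consists of the points with barycentric coordinates $m_0,\ldots,m_k$ in the simplex $P$.

Let $\mathcal M\subset\Delta^{k+1}$ consist of the matrices that differ from $I$ by at most $c_0\eta$ in each entry, where $c_0=c_0(k)>0$ is small.
The measure of $\mathcal M$ is large.
All entries of $D^{-1}$ are at least $\eta/(2k+2)$.
We can therefore choose $c_0$ so that every $M\in\mathcal M$ is invertible and $M^{-1}D^{-1}$ is stochastic.
For $T\in Q$, heredity then gives $M^{-1}T=(M^{-1}D^{-1})(DT)\in F_k$.

Thus, for each $M\in\mathcal M$, the tuples $P\in F_k$ with $MP\in Q$ have measure $|\det M|^{-d}|Q|\ge q/2$.
For each of them, $(m_1P,\ldots,m_kP)$ has degree at least $q/4$.
Integrating over $M$ and using $|\Delta|=1$, we get
\begin{equation}\label{eq:many}
\big|\{(P,z,m_1,\ldots,m_k)\in F_k\times F_0\times\Delta^k:\ (z,m_1P,\ldots,m_kP)\text{ is a clique}\}\big|\ge|\mathcal M|\,q^2/8 .
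\end{equation}

\paragraph{Contribution of one simplex.}
Fix $P\in F_k$ and $z\in F_0$.
We define a $(k-1)$-system on $\Delta$.
For $j\le k-1$, its $j$th set consists of the tuples $(m_0,\ldots,m_j)$ such that
\[
(m_0P,\ldots,m_jP)\in F_j\qquad\text{and}\qquad(z,m_0P,\ldots,m_jP)\in F_{j+1}.
\]
These sets are closed and hereditary.
Let $q_i(P,z)$ be the measure of the $i$-cliques of this system.
The left side of~\eqref{eq:many} is the integral of $q_k(P,z)$ over $F_k\times F_0$.
This domain has measure at most $1$.
By the induction hypothesis in $\R^k$ and H\"older's inequality, the integral $Z$ of $q_{k+1}(P,z)$ over $F_k\times F_0$ is therefore large.

If $M$ is a $(k+1)$-clique of the new system, then $(z,MP)$ is a $(k+2)$-clique of the original one.
Indeed, the only condition not included in the definition is $MP\in F_k$, and it follows from $P\in F_k$ by heredity.
So the triples $(P,z,M)\in F_k\times F_0\times\Delta^{k+1}$ for which $(z,MP)$ is a clique have measure at least $Z$.

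By Appendix~\ref{app:small}, the matrices $M\in\Delta^{k+1}$ with $|\det M|\le\zeta$ have measure $O(\zeta)$.
Choose $\zeta=\Omega(Z)$ so that this measure is at most $Z/2$.
There is then a fixed $M$ with $|\det M|>\zeta$ for which the pairs $(P,z)$ as above have measure at least $Z/2$.
Applying the map $(P,z)\mapsto(z,MP)$ gives $q_{k+2}\ge\zeta^dZ/2$.
This number is large, which proves~\eqref{eq:step}.

\paragraph{Adding more points.}
Let $m>k+1$ and fix an $(m-k-1)$-clique $T$.
Define a $k$-system whose $j$th set consists of the tuples $U\in X^{j+1}$ such that $(T',U)\in F_{i+j}$ for every subtuple $T'$ of $T$ of length $i$, where $0\le i\le k-j$.
Its cliques are exactly the tuples that extend $T$ to a clique.
We apply~\eqref{eq:step} to this system and integrate over $T$.
By H\"older's inequality,
\begin{equation}\label{eq:more}
q_{m+1}\ge(q_m/2)^\beta .
\end{equation}

Now let $S$ be as in Theorem~\ref{thm:skel}, scaled so that $|S|=1$.
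Let $X$ be the compact set $S_0$ from Appendix~\ref{app:meas}, and let $F_j$ consist of the $(j+1)$-tuples whose convex hull lies in $S_0$.
Then $q_{k+1}\ge\varepsilon/2$.
By~\eqref{eq:step} and~\eqref{eq:more}, the number $q_{d+1}$ is at least a fixed power of $\varepsilon/2$.
By Appendix~\ref{app:small}, some $(d+1)$-clique spans a simplex of volume $\Omega(q_{d+1})$.
Its $k$-skeleton lies in $S$, and Theorem~\ref{thm:skel} follows.

\section{A lower bound on the exponent}\label{sec:lower}

We place small obstacles in the unit cube that only let through segments on which a symplectic form almost vanishes.
This is a real analogue of the triangle-free geometry of isotropic lines over a finite field~\cite{pt}.
Hitting all unwanted objects with a random set is the usual $\varepsilon$-net idea, and nets also underlie the lower bound for $b_d$ in~\cite{bjvw}.
Implicit constants in this section depend on $d$.

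\paragraph{The form.}
Assume first that $d$ is odd, and write points as $p=(p_0,\bar p)\in\R\times\R^{d-1}$.
Let $\sigma$ be the standard symplectic form on $\R^{d-1}$, and define
\[
\omega(p,q)=q_0-p_0+\sigma(\bar p,\bar q).
\]
This is the value at $(1,p)$ and $(1,q)$ of an alternating form on $\R^{d+1}$ with determinant $1$.
For a simplex with corners $v_0,\ldots,v_d$ and volume $V$, the matrix with entries $\omega(v_i,v_j)$ therefore has determinant $(d!\,V)^2$.
If $|\omega|\le\delta$ on all edges, then $V=O(\delta^{(d+1)/2})$.
We put $\delta=8(4d+2)\,\eta\log(1/\eta)$.
It suffices to construct a set with Beer-index $\Omega(\eta)$ in which all visible pairs have $|\omega|\le\delta$.

\paragraph{The obstacles.}
The obstacle with center $y$ is the set $\{z:\omega(y,z)=0,\ \|\bar z-\bar y\|_\infty\le\eta\}$, which is a piece of a hyperplane.
Choose the centers by a Poisson process in $\R^d$ of intensity $\eta^{-d}$, and let $S$ be $[0,1]^d$ minus the obstacles.
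Almost surely, finitely many obstacles meet the cube, so $|S|=1$ and $b(S)$ is defined.

Let $p,q$ be in the cube and put $r(t)=p+t(q-p)$.
The centers whose obstacles meet $pq$ are the points
\[
y(t,\xi)=\big(r_0(t)-\sigma(\bar r(t),\xi),\ \bar r(t)+\xi\big),\qquad t\in[0,1],\quad\|\xi\|_\infty\le\eta .
\]
The Jacobian determinant of this map is
\begin{equation}\label{eq:jac}
\omega(p,q)-\sigma(\bar q-\bar p,\xi)=\omega(p,q)+O(\eta).
\end{equation}
For $y=y(t,\xi)$, the same number is the slope of the affine function $t'\mapsto\omega(y,r(t'))$, which vanishes at $t'=t$.
The map is therefore injective whenever~\eqref{eq:jac} has no zero.

\paragraph{Visible and blocked pairs.}
If $|\omega(p,q)|\le\eta$, then by~\eqref{eq:jac} the centers that block $pq$ form a set of volume $O(\eta^d)$.
The pair is then visible with probability $\Omega(1)$.
Such pairs have measure $\Omega(\eta)$, so the expected value of $b(S)$ is $\Omega(\eta)$.

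If $|\omega(p,q)|\ge\delta/2$, then~\eqref{eq:jac} has absolute value at least $\delta/4$.
The points $y(t,\xi)$ with $t\in[1/4,3/4]$ and $\|\xi\|_\infty\le\eta/2$ then have volume at least $\delta\eta^{d-1}/8$.
One of them is chosen as a center, except with probability at most $\exp(-\delta/(8\eta))=\eta^{4d+2}$.
Take a grid of spacing $\Theta(\eta^2)$ in the cube.
With probability $1-O(\eta^2)$, such a center is chosen for every pair of grid points with $|\omega|\ge\delta/2$.

Suppose that this happens, and consider any pair $p',q'$ with $|\omega(p',q')|>\delta$.
A nearest grid pair $p,q$ has $|\omega(p,q)|\ge\delta/2$; let $y$ be its center.
Replacing $p,q$ by $p',q'$ changes the coefficients of $t'\mapsto\omega(y,r(t'))$ by $O(\eta^2)$, so the zero moves by $O(\eta^2/\delta)=o(\eta)$.
The obstacle at $y$ thus blocks $p'q'$ as well.

The exceptional outcomes contribute only $O(\eta^2)$ to the expected value of $b(S)$.
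Hence some outcome has $b(S)=\Omega(\eta)$ and no visible pair with $|\omega|>\delta$, as required.

\paragraph{Even dimensions.}
For even $d$, take the set $S$ constructed in dimension $d-1$.
The set $S\times[0,1]$ has the same Beer-index.
A $d$-simplex with edges in this set projects to the convex hull of $d+1$ mutually visible points of $S$.
By Carath\'eodory's theorem, the hull is covered by the $d+1$ simplices spanned by $d$ of the points, and each has volume $O(\delta^{d/2})$.
The original simplex has height at most $1$, so its volume is also $O(\delta^{d/2})$.
This proves Theorem~\ref{thm:lower}.

\section{Concluding remarks}

We have not tried to optimize the constant in Theorem~\ref{thm:plane}.
We do not know whether the best constant for triangle-connected sets is larger than the best one for simple polygons.

The exponent obtained in Section~\ref{sec:skel} grows at least exponentially with $d$ for fixed $k$, while the lower bound from Theorem~\ref{thm:lower} is linear.
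A first case to consider is $k=1$, $d=3$: does every set $S\subset\R^3$ contain the six edges of a tetrahedron of volume $b(S)^{2+o(1)}|S|$?

\appendix

\section{Compactness and measurability}\label{app:meas}

Consider the $(k+1)$-tuples whose convex hull lies in $S$.
By inner regularity, they contain a compact set of at least half their measure.
Let $S_0$ be the union of the convex hulls of the tuples in this compact set.
Then $S_0\subset S$, and $S_0$ is compact, being a continuous image of a compact set.
The tuples whose convex hull lies in $S_0$ form a closed set of measure at least $b_k(S)|S|^{k+1}/2$.

In Section~\ref{sec:plane}, a flag is determined by its point $p$ and direction $\varphi$.
The distances from $p$ to the two ends of the chord are upper semicontinuous in $(p,\varphi)$.
The tripods whose first leg is longest form a closed set, so the flags deleted from tripods form a countable union of compact sets.
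The regular flags thus form a Borel set.
Number the classes by the integers, and put $g_J=\infty$ for an empty class.
The strict sublevel sets of $g_J$, as a function of the flag, are projections of Borel sets and hence Lebesgue measurable.
By Tonelli's theorem, $N$ is measurable, and so is the set of surviving flags.

\section{Simplices of small volume}\label{app:small}

Let $X\subset\R^d$ with $|X|\le1$.
We show that the tuples in $X^{d+1}$ that span volume at most $\zeta$ have measure at most $2^d(d!)^2\zeta$.
The argument is essentially the one used in~\cite{bjvw} to bound $b_d$.

Affinely dependent tuples have measure $0$.
At the cost of a factor $d!$, we may assume that the tuple $(x_0,\ldots,x_d)$ is ordered so that each $x_i$, $i\ge1$, is farthest among $x_i,\ldots,x_d$ from the affine hull of $x_0,\ldots,x_{i-1}$.
Let $h_i$ be this distance.
The simplex has volume $h_1\cdots h_d/d!$.

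Fix $x_0,\ldots,x_{d-1}$.
Apply the Gram--Schmidt process to $x_1-x_0,\ldots,x_{d-1}-x_0$ and extend the result to an orthonormal basis.
For $i<d$, the $i$th coordinate of $x_d-x_0$ has absolute value at most $h_i$.
The last one has absolute value at most $d!\,\zeta/(h_1\cdots h_{d-1})$.
So $x_d$ lies in a box of volume $2^dd!\,\zeta$, and integrating over $x_0,\ldots,x_{d-1}\in X$ gives the bound.

\end{document}
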